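# Interacting Friedman urns by variation of constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the strong law and the three fluctuation regimes for the interacting generalized Friedman urns of Aletti and Ghiglietti. The time integral of the centred proportions solves exactly a linear differential equation, forced by a martingale plus an explicit remainder. All the limit theorems follow from its solution, for leading and following systems at once. The proof needs only second moments and balance in expectation. The original statements need corrections in some cases. We prove the corrected statements and show that the corrections are necessary.

## 1. Introduction

Aletti and Ghiglietti [1] study urns that draw colours from convex combinations of one another's proportions. Their main result consists of a strong law (Theorems 4.1 and 5.1) and a fluctuation theorem with three regimes (Theorems 4.2 and 5.2).

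### Known proofs

The proof in [1] rests on two quoted theorems of stochastic approximation: the ODE convergence theorem, and a rate theorem in the form used by Laruelle and Pagès [8]. To apply them, it modifies the drift outside the simplex, treats leading and following systems separately, and changes basis for each following system.

Zhang [9] pointed out that this form of the rate theorem fails for general matrices, and proved the correct one, with logarithmic factors and oscillations. The simplest correct route we know from the literature is to insert Zhang's theorems into the reduction of [1]. Those theorems take almost sure convergence as a hypothesis. Their proofs use asymptotics of matrix products, an analysis of each Jordan block, and the martingale central limit theorem.

For a single urn, the three regimes are also known through branching processes (Janson [6]). There is a direct martingale method as well (Bai and Hu [2]; see Janson [7] and Desmarais [5] for moments), which again requires estimates for products $\prod_k(I+A/(c+k))$.

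The closest idea to ours is due to Zhang and Hu [10], extending [3]. They apply the operator $\mathcal K$ of (5) below to Brownian motion, and connect the resulting Gaussian process to a single urn by strong approximation.

### What is new

The main contribution is the proof. We represent the urn path itself exactly through $\mathcal K$, with a forcing term that, under exact balance, is a martingale plus a *bounded* function. Splitting one integral then gives both the strong law and the slow regime. One bound on the kernel gives both Gaussian regimes.

We use no stochastic approximation theorem, matrix product estimate, embedding or coupling, and we do not decompose the network. Beyond elementary integration, the inputs are Doob's $L^2$ inequality, Lévy's continuity theorem and the form of a matrix exponential. Section 3 contains the whole proof, including the central limit argument.

The theorem also goes beyond [1] in three ways:

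- The fluctuation results need only second moments and balance in expectation, instead of exact balance.
- Almost sure convergence needs no irreducibility.
- The result applies to every linear observable, for example a single urn.

### Corrections to the original statements

The statements of [1] are not literally true, for three reasons.

1. They define the limit through "the simple eigenvalue" $1$ of a certain matrix. Simplicity does not follow from their assumptions, so it must be read as a hypothesis. It is condition (U) below.
2. When they remove one spectrum from another, eigenvalues must be counted with multiplicity.
3. The critical and slow regimes inherit the error identified in [9]: Jordan blocks produce logarithms, and complex eigenvalues produce oscillations. The critical covariance integral must also be normalized, since it generally diverges.

Section 4 recovers the statements of [1] with these corrections, and Section 5 shows that the corrections cannot be avoided.

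## 2. The model and the theorem

There are $N\ge1$ urns and $K\ge2$ colours. At time $n$, urn $j$ has composition $Y_n^j\in[0,\infty)^K$, total $T_n^j=\mathbf 1^\top Y_n^j$, and proportions $Z_n^j=Y_n^j/T_n^j$. The initial compositions are deterministic and nonzero. Let $W=(w_{jh})$ be a row-stochastic $N\times N$ matrix. The dynamics are
$$Y_n^j=Y_{n-1}^j+D_n^jX_n^j .$$
Given the past $\mathcal F_{n-1}$:

- $X_n^j$ is one of the coordinate vectors $e_1,\dots,e_K$, and has mean $\sum_h w_{jh}Z_{n-1}^h$;
- $D_n^j$ has the law of a fixed nonnegative random $K\times K$ matrix $D^j$;
- these $2N$ random objects are independent.

**Standing assumption.** $\mathbb E|D^j|^2<\infty$, and every column of $H^j=\mathbb ED^j$ sums to $1$.

As in [1], a common column sum $c^j$ is reduced to $1$ by rescaling urn $j$. That paper also assumes $2+\delta$ moments and irreducible $H^j$. For fluctuations it assumes *exact balance*: every column of $D^j$ sums to $1$ almost surely.

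We write $|\cdot|$ for Euclidean and operator norms, $|\cdot|_1$ for the $\ell^1$ norm, and $\|\cdot\|_2$ for the $L^2(\mathbb P)$ norm. The letter $C$ denotes deterministic constants.

**Drift.** For $x=(x^1,\dots,x^N)\in\mathbb R^{NK}$, set
$$(Qx)^j=H^j\sum_h w_{jh}x^h,\qquad V=\{x:\mathbf 1^\top x^j=0\text{ for all }j\}.$$
The map $Q$ preserves $V$ and the product of probability simplices. Put $A=Q|_V$ and $t^A=e^{A\log t}$.

Fix $v$ in the product of simplices with $Qv=v$. Any limit point of $n^{-1}\sum_{k<n}Q^kZ_0$ will do. It is unique under the condition

> **(U)** $1$ is not an eigenvalue of $A$.

**Noise.** Put $\tilde v^j=\sum_h w_{jh}v^h$ and $d_i^j=(I-v^j\mathbf 1^\top)D^je_i$. Let $G$ be block diagonal, with blocks
$$G^j=\sum_{i=1}^K\tilde v_i^j\,\mathbb E\big[d_i^j(d_i^j)^\top\big].$$
It is symmetric with range in $V$, so we also regard it as an operator on $V$.

**Observables.** Let $L:V\to\mathbb R^d$ be any nonzero linear map. The entries of $Lt^A$ are linear combinations of functions $t^\lambda(\log t)^q$, with $\lambda$ an eigenvalue of $A$. Collecting the dominant terms gives
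$$Lt^A=t^\rho(\log t)^p\Big(\sum_{\theta\in\Theta}t^{\mathrm i\theta}B_\theta+o(1)\Big),\qquad t\to\infty. \tag{1}$$
Here $p\ge0$ is an integer, $\Theta\subset\mathbb R$ is finite and nonempty, and the $B_\theta$ are nonzero complex matrices. If $L$ is injective, then $\rho$ is the largest real part of an eigenvalue of $A$, and $p+1$ is the largest size of a Jordan block with that real part.

**Theorem 1.**

**(i)** *There is a random vector $\Psi\in V$ such that, for every $\beta>1/2$,*
$$n(Z_n-v)=n^A\Psi+O(n^\beta)\quad\text{a.s.}$$
*Moreover, $Z_n$ converges almost surely to a fixed point of $Q$. Under (U), the limit is $v$.*

**(ii)** *Assume (U).*

**(a)** *If $\rho<1/2$, then $\sqrt n\,L(Z_n-v)\Rightarrow\mathcal N(0,\Sigma)$, where*
$$\Sigma=\int_0^\infty e^{-u}\,Le^{uA}\,G\,(Le^{uA})^\top\,du .$$

**(b)** *If $\rho=1/2$, then*
$$\sqrt{\frac{n}{(\log n)^{2p+1}}}\;L(Z_n-v)\Rightarrow\mathcal N(0,\Sigma),\qquad \Sigma=\frac1{2p+1}\sum_{\theta\in\Theta}B_\theta GB_\theta^* .$$

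**(c)** *If $\rho>1/2$, then*
$$\frac{n^{1-\rho}}{(\log n)^p}\,L(Z_n-v)-\sum_{\theta\in\Theta}n^{\mathrm i\theta}B_\theta\Psi\longrightarrow0\quad\text{a.s.}$$

## 3. Proof

### Step 1. An exact formula

For real $t\ge0$, let $z(t)=Z_{\lfloor t\rfloor}-v$. This is a bounded $V$-valued function. Define $x_n\in V$ by
$$x_n^j=Y_n^j-T_n^jv^j=T_n^j\,z^j(n).$$
The increment $x_n-x_{n-1}$ has blocks $(I-v^j\mathbf 1^\top)D_n^jX_n^j$, so its conditional mean is $QZ_{n-1}-v=Az(n-1)$. Hence
$$x_n=x_0+A\int_0^n z(s)\,ds+M(n),\qquad M(t)=\sum_{1\le k\le t}\xi_k, \tag{2}$$
where the $\xi_k\in V$ are martingale differences.

The vector $\tau(n)=(T_n^j-n)_{j\le N}$ is also a martingale. The $k$th increments of $M$ and $\tau$ are bounded by $\eta_k=C(1+\sum_j|D_k^j|)$. The $\eta_k$ are identically distributed and square integrable.

For $t\ge1$, define
$$F(t)=tz(t)-A\int_1^t z(s)\,ds,\qquad R=F-M .$$
With $n=\lfloor t\rfloor$, equation (2) gives $R(t)=(tz(n)-x_n)+x_0+A\int_0^1z-A\int_n^tz$. Therefore
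$$|R(t)|\le C+|\tau(\lfloor t\rfloor)|\,|z(t)|. \tag{3}$$
Under exact balance $\tau$ is constant, so $R$ is bounded.

For $U=M$ or $U=\tau$, Doob's inequality gives $\mathbb E\max_{k\le n}|U(k)|^2\le Cn$. Thus $\sum_m2^{-2m\beta}\max_{k\le2^m}|U(k)|^2$ has finite mean for $\beta>1/2$, and so $U(n)=O(n^\beta)$ almost surely. By (3),
$$\|F(t)\|_2\le C\sqrt t,\qquad F(t)=O(t^\beta)\ \text{ a.s. for every }\beta>1/2. \tag{4}$$

The function $y(t)=\int_1^tz$ is continuous, vanishes at $1$, and satisfies $t\dot y-Ay=F$ off the integers. So $t^{-A}y$ has derivative $t^{-A}F/t$. Integrating, and substituting in $tz=F+Ay$, we obtain
$$\boxed{\;tz(t)=(\mathcal KF)(t):=F(t)+\int_1^t (t/s)^AA\,F(s)\,\frac{ds}{s}.\;} \tag{5}$$

### Step 2. The almost sure statements

Let $P$ be the spectral projection of $A$ for the eigenvalues with real part greater than $1/2$. It suffices to treat $\beta>1/2$ smaller than all those real parts. For such $\beta$ and small $\varepsilon>0$,
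$$|t^A(I-P)|\le Ct^{\beta-\varepsilon},\qquad |t^{-A}P|\le Ct^{-\beta-\varepsilon}\qquad(t\ge1).$$
By (4), the integral
$$\Psi=\int_1^\infty s^{-A}AP\,F(s)\,\frac{ds}s$$
converges almost surely. It does not depend on $\beta$. Subtracting $t^A\Psi$ from (5) gives
$$tz(t)-t^A\Psi=F(t)+\int_1^t(t/s)^AA(I-P)F(s)\frac{ds}s-\int_t^\infty(t/s)^AAPF(s)\frac{ds}s. \tag{6}$$
Each term on the right is almost surely $O(t^\beta)$, by (4) and the bounds
$$\int_1^t(t/s)^{\beta-\varepsilon}s^{\beta-1}ds\le \frac{t^\beta}\varepsilon,\qquad \int_t^\infty(t/s)^{\beta+\varepsilon}s^{\beta-1}ds=\frac{t^\beta}\varepsilon .$$
This proves the expansion in (i). Taking $\beta<\rho$ and applying (1) proves (c).

The map $Q$ does not increase the norm $\max_j|x^j|_1$, so the powers of $A$ are bounded. Hence every eigenvalue other than $1$ has real part less than $1$, and $1$ has no nontrivial Jordan block. It follows that $t^A/t$ converges to a projection $P_1$ onto $\ker(A-I)$. Taking $\beta<1$ gives $Z_n\to v+P_1\Psi$ almost surely. This limit is fixed by $Q$, and $P_1=0$ under (U). This completes (i).

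### Step 3. Reduction of (a) and (b) to a martingale sum

Assume (U) and $\rho\le1/2$. We first claim that, for some $\alpha\in[0,1/2)$,
$$\mathbb E|R(t)|\le Ct^\alpha. \tag{7}$$
Under exact balance this holds with $\alpha=0$. In general, (U) gives $|t^A|\le Ct^\gamma$ for $t\ge1$, with some $\gamma\in(1/2,1)$. Then (4), (5) and Minkowski's inequality give $\|z(t)\|_2\le Ct^{\gamma-1}$. Cauchy–Schwarz in (3) yields (7) with $\alpha=\gamma-1/2$.

Put $\Phi_n(s)=L(n/s)^A$, and choose parameters as follows.

- In case (a), take $\kappa\in(\max(\rho,\alpha),1/2)$, $b_n=n^\kappa$ and $\sigma_n=\sqrt n$.
- In case (b), take $\kappa=1/2$, $b_n=\sqrt n(\log n)^p$ and $\sigma_n=b_n\sqrt{\log n}$.

By (1), in both cases, for $n\ge3$ and $1\le s\le n$,
$$|\Phi_n(s)|\le Cb_ns^{-\kappa},\qquad b_n=o(\sigma_n),\qquad b_n^2\sum_{k\le n}k^{-2\kappa}\le C\sigma_n^2. \tag{8}$$

Since $I+\int_k^n(n/s)^AA\,ds/s=(n/k)^A$, inserting $F=M+R$ in (5) gives
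$$nL(Z_n-v)=\sum_{k=1}^n\Phi_n(k)\xi_k+L(\mathcal KR)(n).$$
By (7) and (8),
$$\mathbb E|L(\mathcal KR)(n)|\le Cn^\alpha+Cb_n\int_1^ns^{\alpha-\kappa-1}ds\le Cb_n=o(\sigma_n).$$
It remains to show that $\sigma_n^{-1}\sum_{k\le n}\Phi_n(k)\xi_k\Rightarrow\mathcal N(0,\Sigma)$.

### Step 4. The Gaussian limit

We first compute the covariance. Since $\frac{d}{ds}\Phi_n=-\Phi_nA/s$, the bound (8) shows that $\Phi_nG\Phi_n^\top$ has supremum norm and total variation $O(b_n^2)$ on $[1,n]$. Comparing its sum with its integral, and putting $s=ne^{-u}$, gives
$$\frac1{\sigma_n^2}\sum_{k=1}^n\Phi_n(k)G\Phi_n(k)^\top=\frac n{\sigma_n^2}\int_0^{\log n}e^{-u}Le^{uA}G(Le^{uA})^\top du+o(1)\longrightarrow\Sigma. \tag{9}$$
In case (a) the limit is immediate. In case (b), by (1), the integrand is
$$u^{2p}\Big(\sum_{\theta,\theta'}e^{\mathrm i(\theta-\theta')u}B_\theta GB_{\theta'}^*+o(1)\Big).$$
The terms with $\theta\ne\theta'$ integrate to $O((\log n)^{2p})$, by parts. The terms with $\theta=\theta'$ give the stated $\Sigma$.

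Next, $G_k=\mathbb E[\xi_k\xi_k^\top\mid\mathcal F_{k-1}]$ is a fixed polynomial function of $Z_{k-1}$. By conditional independence of the urns, its value at $v$ is $G$. So (i) and bounded convergence give $\mathbb E|G_k-G|\to0$.

Fix $a\in\mathbb R^d$. Suppressing the dependence on $n$, put
$$a_k=\sigma_n^{-1}\Phi_n(k)^\top a,\qquad q_k=\tfrac12a_k^\top Ga_k,\qquad \varphi_k=\mathbb E\exp\Big(\mathrm i\sum_{m\le k}a_m^\top\xi_m\Big).$$
By (8), $\sum_{k\le n}|a_k|^2\le C$ and $\delta_n:=\max_{k\le n}|a_k|\to0$. Condition on $\mathcal F_{k-1}$ and use
$$|e^{\mathrm ir}-1-\mathrm ir+r^2/2|\le r^2\min(1,|r|)\quad(r\in\mathbb R),\qquad |e^{-q}-1+q|\le q^2\quad(q\ge0).$$
This gives
$$|\varphi_k-e^{-q_k}\varphi_{k-1}|\le C|a_k|^2\Big(\mathbb E|G_k-G|+\mathbb E\big[\eta_1^2\min(1,\delta_n\eta_1)\big]+\delta_n^2\Big).$$

The sum of these bounds over $k\le n$ tends to $0$. For the first term, any fixed set of indices contributes $O(\delta_n^2)$, and $\mathbb E|G_k-G|$ is small for large $k$. The other two terms in parentheses do not depend on $k$, and they tend to $0$ by dominated convergence.

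Since $\varphi_0=1$ and $q_k\ge0$, telescoping yields $\varphi_n-\exp(-\sum_{k\le n}q_k)\to0$. By (9), $\varphi_n\to\exp(-a^\top\Sigma a/2)$. Lévy's continuity theorem proves (a) and (b). ∎

## 4. Recovering the statements of Aletti and Ghiglietti

This section translates Theorem 1 into the notation of [1].

The closed communicating classes of $W$ are the *leading systems*, and the other classes are the *following systems*. Order the classes so that $W$ is block lower triangular. A superscript $l$ denotes a class, $(l)$ the union of the classes up to $l$, and $(l^-)$ the union of those before $l$. Each leader, and each union $(l)$, is an urn system in its own right.

**The spectrum.** The map $x\mapsto(\mathbf 1^\top x^j)_j$ has kernel $V$ and carries the action of $Q$ to that of $W$. Hence
$$\det(\lambda I-Q)=\det(\lambda I-W)\det(\lambda I-A). \tag{10}$$
Thus $\mathrm{Sp}(Q)\setminus\mathrm{Sp}(W)$, counted with multiplicity, is $\mathrm{Sp}(A)$.

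**Theorems 4.1 and 5.1.** For a follower, $(W^l)^n\to0$. Since $|(Q^lx)^j|_1\le\sum_{h\in l}w_{jh}|x^h|_1$, also $(Q^l)^n\to0$. For a leader, $W^l$ is irreducible and stochastic, so $1$ is a simple eigenvalue of $W^l$. By block triangularity and (10), *condition (U) says exactly that $1$ is a simple eigenvalue of $Q^l$ for each leader*, as [1] presupposes.

Theorem 1(i) then gives $Z_n\to v$ almost surely. On a leader, $v^l$ is the eigenvector of $Q^l$ for the eigenvalue $1$, normalized to have sum $1$ in each urn. On a follower, the equation $Qv=v$ gives
$$v^l=(I-Q^l)^{-1}Q^{l(l^-)}v^{(l^-)} .$$
These are the limits in [1].

**Theorems 4.2 and 5.2.** For a follower $l$, work in the system $(l)$. Theorem 5.2 concerns $\hat C^\top Z_n$. Here $\hat C^\top$ is a surjective linear map, which we write in a real basis. It keeps the coordinates of the follower, and its kernel $O$ is spanned by the eigenvectors labelled "OUT" in [1]. For Theorem 4.2, work in the leader itself and take $\hat C=I$ and $O=\{0\}$.

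Since $O$ is $Q$-invariant, $\hat C^\top Q=\hat Q\hat C^\top$ for some $\hat Q$. Take $L=\hat C^\top|_V$ and $\hat A=\hat Q|_{LV}$, so that
$$Lt^A=t^{\hat A}L .$$
We have $LV\cong(V+O)/O$. So the spectrum of $\hat A$ is that of $Q$ after deleting the OUT eigenvalues and then the remaining eigenvalues inherited from $W$. Thus $\rho$ is the number $\mathrm{Re}\,\lambda^{*l}$ of [1], and $p+1$ is the largest size of a Jordan block of $\hat A$ with real part $\rho$.

Under exact balance,
$$G^j=\sum_i\tilde v_i^j\,\mathbb E\big[D^je_i(D^je_i)^\top\big]-v^j(v^j)^\top ,$$
which is the matrix $G^j$ of [1]. The projected noise covariance is $\hat G=\hat C^\top G\hat C=LGL^\top$. (This is the matrix used in the proof in [1]; its definition there has $\hat B$ in place of the last $\hat C$.)

The auxiliary matrix of [1] is $\hat F_m=I-\hat Q+m\Pi$, where $\Pi$ is a projection with kernel $LV$. It equals $I-\hat A$ on $LV$, and its eigenvalues on the quotient by $LV$ have real part at least $m$. So $\min\mathrm{Re}\,\mathrm{Sp}(\hat F_m)=1-\rho$ for large $m$, as stated in [1]. Since $\hat G$ has range in $LV$, for every $m$ we have
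$$e^{u(I/2-\hat F_m)}\,\hat G\,e^{u(I/2-\hat F_m)^\top}=e^{-u}Le^{uA}G(Le^{uA})^\top. \tag{11}$$
The three cases of Theorem 1(ii) now read as follows.

- If $\rho<1/2$, we get the original $\sqrt n$ central limit theorem, with the same covariance.
- If $\rho=1/2$ and $p=0$, we get the original $\sqrt{n/\log n}$ central limit theorem. By (9), its covariance is the long-run average of (11).
- If $\rho>1/2$, $p=0$ and $\Theta=\{0\}$, we get the original almost sure convergence of $n^{1-\rho}L(Z_n-v)$, with limit $B_0\Psi$.

In all remaining cases, parts (b) and (c) give the corrected statement.

**Remark.** If the $H^j$ are irreducible, (U) holds whenever each leader contains an urn $j$ with $w:=w_{jj}>0$.

Indeed, suppose that $Ax=x\ne0$ in a leader. The norms $\mu_h=|x^h|_1$ satisfy $\mu\le W^l\mu$, so by the maximum principle they all equal some $c>0$. The vector
$$(2I-wH^j)x^j=x^j+H^j\sum_{h\ne j}w_{jh}x^h$$
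has sum zero and $\ell^1$ norm at most $(2-w)c$. The matrix $(2-w)(2I-wH^j)^{-1}$ is column-stochastic with positive entries, so it strictly contracts zero-sum vectors in $\ell^1$. This gives $c<c$, a contradiction.

## 5. The corrections are necessary

This section is not needed for Theorem 1. We first show that, with nondegenerate noise, the original critical and slow statements hold only in the cases listed above.

**Proposition 2.** *Assume exact balance and (U), and suppose that $G$ is positive definite on $V$.*

1. *If $\rho=1/2$, then $\sqrt{n/\log n}\,L(Z_n-v)$ converges in law if and only if $p=0$.*
2. *If $\rho>1/2$, then $n^{1-\rho}L(Z_n-v)$ converges almost surely if and only if $p=0$ and $\Theta=\{0\}$.*

*Proof.* The first claim follows from Theorem 1(ii)(b), because $\Sigma\ne0$. Sufficiency in the second follows from part (c).

For necessity, we first show that $\mathbb P(B_\theta\Psi\ne0)>0$ for every $\theta\in\Theta$. Put $B=B_\theta$ and $\lambda=\rho+\mathrm i\theta$. Comparing the coefficients of $t^\lambda(\log t)^p$ in $Lt^AA=t\frac d{dt}Lt^A$ gives $BA=\lambda B$, and hence $BP=B$.

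Suppose that $B\Psi=0$ almost surely. Apply $B$ to (6), and recall that $R$ is bounded:
$$nBz(n)=BF(n)-\int_n^\infty\lambda(n/s)^\lambda BF(s)\frac{ds}s=-\sum_{k>n}(n/k)^\lambda B\xi_k+O(1).$$
The bound on the error is deterministic. The integral and the series converge in $L^2$ because $\rho>1/2$.

The left side is $\mathcal F_n$-measurable, hence orthogonal to the series. So the series has $L^2$ norm $O(1)$. But $\mathbb E|B\xi_k|^2\to\operatorname{tr}(BGB^*)>0$, so the terms $n<k\le2n$ alone contribute order $n$ to its squared norm. This is a contradiction.

Now let $f(u)=\sum_\theta e^{\mathrm i\theta u}B_\theta\Psi$. If $n^{1-\rho}Lz(n)$ converges, then by part (c) so does $f(\log n)$, with limit $0$ if $p>0$. Since $f$ is Lipschitz, $f(u)$ has the same limit as $u\to\infty$. The coefficient $B_\theta\Psi$ is the long-run average of $e^{-\mathrm i\theta u}f(u)$. It therefore vanishes for $\theta\ne0$, and for all $\theta$ if $p>0$. This forces $p=0$ and $\Theta=\{0\}$. ∎

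The following examples have $D^j=H^j$, start with one ball of each colour in each urn, and satisfy all the assumptions of [1].

In the first three, each $H^j$ is invertible and doubly stochastic. So $v^j$ is uniform and
$$G^j=H^j\big(K^{-1}I-K^{-2}\mathbf 1\mathbf 1^\top\big)(H^j)^\top ,$$
which is positive definite on zero-sum vectors. The listed eigenvalues show that (U) holds, so Proposition 2 applies. We take $L$ to be the inclusion of $V$ in $\mathbb R^{NK}$.

**A Jordan block.** Let $N=1$ and
$$H=\frac1{24}\begin{pmatrix}17&5&2\\3&15&6\\4&4&16\end{pmatrix}.$$
For $a=(1,-1,0)^\top$ and $b=(1,1,-2)^\top$, we have $Aa=a/2$ and $Ab=b/2+a/4$. So $\rho=1/2$ and $p=1$. The correct normalization is $\sqrt{n/(\log n)^3}$, and Theorem 4.2(b) of [1] fails.

**Complex eigenvalues.** Let $N=1$ and $H=\frac34I+\frac14\Gamma$, where $\Gamma$ is the matrix of a cyclic permutation of three colours. The eigenvalues of $A$ are $(5\pm\mathrm i\sqrt3)/8$. So $n^{3/8}(Z_n-v)$ does not converge almost surely, and Theorem 4.2(c) of [1] fails.

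**Multiplicity.** Let $N=K=2$ and
$$W=H^1=H^2=\frac15\begin{pmatrix}4&1\\1&4\end{pmatrix}.$$
As a difference of sets, $\mathrm{Sp}(Q)\setminus\mathrm{Sp}(W)=\{9/25\}$, which would predict the rate $\sqrt n$. But $\mathrm{Sp}(A)=\{3/5,9/25\}$. By the proof of Proposition 2, $n^{2/5}(Z_n-v)$ has a limit that is nonzero with positive probability.

**Failure of (U).** Let $N=K=2$ and
$$W=H^1=H^2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Put $u_n=Z_{1,n}^1+Z_{2,n}^2$. Given $\mathcal F_n$, the next increment of $(n+2)u_n=Y^1_{1,n}+Y^2_{2,n}$ has mean $u_n$. So $u_n$ is a bounded martingale. Since $\operatorname{Var}u_1>0$, its limit is not deterministic. Thus irreducibility of $W$ and of every $H^j$ does not give the deterministic limit in Theorem 4.1 of [1], although Theorem 1(i) still gives convergence. Related behaviour on bipartite graphs was observed by Dahiya and Sahasrabudhe [4].

## References

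1. G. Aletti and A. Ghiglietti, Interacting generalized Friedman's urn systems, *Stochastic Process. Appl.* 127 (2017), 2650–2678. Theorem numbers refer to arXiv:1601.01550.
2. Z.-D. Bai and F. Hu, Asymptotics in randomized urn models, *Ann. Appl. Probab.* 15 (2005), 914–940.
3. Z.-D. Bai, F. Hu and L.-X. Zhang, Gaussian approximation theorems for urn models and their applications, *Ann. Appl. Probab.* 12 (2002), 1149–1173.
4. Y. Dahiya and N. Sahasrabudhe, Urns with multiple drawings and graph-based interaction, arXiv:2308.12528.
5. C. Desmarais, Moments of Pólya urns balanced in expectation, arXiv:2603.17804.
6. S. Janson, Functional limit theorems for multitype branching processes and generalized Pólya urns, *Stochastic Process. Appl.* 110 (2004), 177–245.
7. S. Janson, Moments of balanced Pólya urns, arXiv:2505.14198.
8. S. Laruelle and G. Pagès, Randomized urn models revisited using stochastic approximation, *Ann. Appl. Probab.* 23 (2013), 1409–1436; addendum and corrigendum, 27 (2017), 1296–1298.
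9. L.-X. Zhang, Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs, *Ann. Appl. Probab.* 26 (2016); arXiv:1602.05708.
10. L.-X. Zhang and F. Hu, The Gaussian approximation for multi-color generalized Friedman's urn model, *Sci. China Ser. A* 52 (2009); arXiv:0812.3697.
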